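# Bootstrapping Max Statistics at the Parametric Rate: Dimension-Free Bounds and the Critical Order of Variance Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopes, Lin and Müller showed that when coordinate variances decay polynomially, the maximum of a high-dimensional sum admits Gaussian and bootstrap approximations with error $n^{-1/2+\delta}$, whatever the dimension. Under their tail condition, we obtain the exact rate $n^{-1/2}$. For two-sided maxima we need no condition on correlations, and we determine how much decay is required. If the sorted standard deviations decay like $(\log j)^{-\beta}$, then the worst-case error of Gaussian approximation has exact order $n^{-1/2}$ for $\beta\ge2$ and $n^{-(2\beta-1)/6}$ for $1\le\beta\le2$, and it does not tend to zero for $\beta<1$. The main tool is a Berry–Esseen bound of order $n^{-1/2}\log^{3/2}m$ for arbitrary polytopes with $m$ facets. It has no factor of $\log n$, and it improves when the polytope is thin or has small Gaussian measure.

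## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. vectors in $\mathbb R^p$, with coordinates labelled so that their standard deviations satisfy $\sigma_1\ge\dots\ge\sigma_p>0$. Put $S_n=n^{-1/2}\sum_i(X_i-\mathbb EX_i)$. Simultaneous inference on the mean is often based on the statistics
$$M=\max_{j\le p}S_{n,j}/\sigma_j^{\tau}\qquad\text{and}\qquad N=\max_{j\le p}|S_{n,j}|/\sigma_j^{\tau},$$
where $\tau\in[0,1]$ sets the degree of standardization. Chernozhukov, Chetverikov and Kato (2013, 2017) showed that such maxima can be approximated by Gaussian and bootstrap versions even when $p\gg n$. Lopes, Lin and Müller (2020), hereafter LLM, introduced the exponent $\tau$. They proved that the Kolmogorov error for $M$ is $O(n^{-1/2+\delta})$ for each $\delta>0$, uniformly in $p$, if $\sigma_j$ decays polynomially and the leading coordinates are weakly correlated. Their approach was extended by Lin, Lopes and Müller (2023) and Liu and Lopes (2024).

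Bounds that depend on $p$ have since improved greatly. For nondegenerate correlation matrices, near-parametric rates appear in Lopes (2022) and Chernozhukov, Chetverikov and Koike (2023), and Aronow and Lopatto (2026) removed the last factor of $\log n$ for bounded summands. For unrestricted covariance, the exponent of $n$ rose from $1/4$ (Chernozhukov et al., 2022) to $1/3$ (Gao and Zhang, 2026), and then to $1/2$ (Lopes and Masini, 2026; Chernozhukov et al., 2026). For sub-exponential coordinates, the last paper gives the worst-case bound
$$C\,n^{-1/2}\log^{3/2}(ep)\log^{3/2}(en).\tag{1.1}$$

These results leave two questions open. The first is whether variance decay gives the rate $n^{-1/2}$ itself. The second is how little decay is enough. This paper answers both under the tail condition of LLM.

For $M$, we show that $\delta$ can be taken to be zero when $\tau<1$ is fixed and the polynomial bound on $\sigma_j$ holds for all $j$. LLM allow that bound to fail on a growing set of indices, and we also find the exact worst-case rate under their assumptions as stated.

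For $N$, we assume only that $(\sigma_j/\sigma_1)^{1-\tau}\le A\log^{-\beta}(ej)$, with $A$ fixed. The worst-case error of Gaussian approximation, over all dimensions and covariance matrices, then has exact order
$$\begin{cases}1,&\beta<1,\\ n^{-(2\beta-1)/6},&1\le\beta\le2,\\ n^{-1/2},&\beta\ge2.\end{cases}\tag{1.2}$$
LLM suggested that rates undergo a transition as polynomial decay vanishes, and (1.2) locates it on the logarithmic scale. The upper bounds also hold for the multiplier bootstrap.

The gain over (1.1) is polynomial in $n$. Discarding the coordinates of small variance and applying (1.1) to the rest gives $n^{-(2\beta-1)/(4\beta+4)}$ up to logarithms. This is $n^{-1/4}$ at $\beta=2$, and it never reaches $n^{-1/2}$.

**Outline.** Section 2 gives the assumptions, Section 3 the upper bounds, and Section 4 the matching examples. Section 5 concludes. The proofs are in the appendices.

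**Notation.** We write $d_K$ for Kolmogorov distance, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. Also, $\|\xi\|_{\psi_1}=\inf\{s>0:\mathbb Ee^{|\xi|/s}\le2\}$. The vector $G$ is standard Gaussian, independent of everything else, with law $\gamma$. A *polytope with $m$ constraints* is a set
$$K=\{g\le0\},\qquad g(z)=\max_{j\le m}(\langle a_j,z\rangle-r_j),$$
with unit vectors $a_j$ and real thresholds $r_j$. It may be unbounded. We put $K^{[u]}=\{g\le u\}$. The constants $C,c>0$ may change from line to line, and depend only on the constants named in the assumptions in force.

## 2. Setting and preliminaries

The model is that of LLM.

**Assumption 2.1 (Model).** We have $X_i=\mu+\Sigma^{1/2}Z_i$, where the $Z_i$ are i.i.d. with mean zero and identity covariance. There is a constant $c_0$ such that $\|\langle u,Z_1\rangle\|_{\psi_1}\le c_0$ for all unit vectors $u$.

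Nothing else is assumed for $N$. Decay is measured by
$$A_\beta=\max_{j\le p}\,(\sigma_j/\sigma_1)^{1-\tau}\log^\beta(ej)\ \ge1.$$
For $M$, the lower tail must also be controlled. Let $\tilde S_n\sim\mathcal N(0,\Sigma)$.

**Assumption 2.2 (Structure for one-sided maxima).** There are constants $\alpha>0$, $c_1\ge1$ and $\epsilon_0\in(0,1)$, and integers $j_0,k\in\{1,\dots,p\}$ that may vary with $n$, such that:

1. $\sigma_j\le c_1j^{-\alpha}$ for $j\ge j_0$, and $\sigma_j\ge j^{-\alpha}/c_1$ for $j\le k$.
2. Distinct coordinates among the first $k$ have correlation at most $1-\epsilon_0$.
3. Either $k=p$, or $\mathbb P(\max_{j\le k}\tilde S_{n,j}/\sigma_j\le1)\le c_1n^{-1/2}$.

Under this assumption, and for $\tau<1$, define
$$\Lambda=\log j_0+\frac1{1-\tau}\log\frac e{1-\tau}.$$

**Remarks.** Assumption 2.2 is weaker than the assumption of the same number in LLM. They fix $a\in(0,1/2)$ and set
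$$\ell_n=\lceil(1\vee\log^3n)\wedge p\rceil,\qquad k_n=\lceil(\ell_n\vee e^{(\log n)^{1-a}})\wedge p\rceil.$$
Their conditions include parts 1 and 2 with $j_0=k_n$ and $k=\ell_n$. Under their further conditions on correlations, their Lemma B.2 states that
$$\mathbb P\Big(\max_{j\le\ell_n}\tilde S_{n,j}/\sigma_j\le\sqrt{\log\ell_n}\Big)\le Ce^{-\ell_n^{1/3}/2},$$
which gives part 3. They also require $(1-\tau)\sqrt{\log n}\ge c$. Thus $\Lambda\le C(\log n)^{1-a}$ in their setting.

### 2.1. Examples of variance decay

If $\sigma_j\le c_1\sigma_1j^{-\alpha}$ for all $j$, then $A_2\le C(1-\tau)^{-2}$. Since $j\sigma_j^2\le\operatorname{tr}\Sigma$, every covariance matrix satisfies
$$A_2\le C\big(\log(e\operatorname{tr}\Sigma/\sigma_1^2)+(1-\tau)^{-1}\big)^2.$$
So for fixed $\tau<1$, the quantity $A_2$ stays bounded as $p\to\infty$ for the Fourier coefficients of a random function with trace-class covariance. It is also bounded when $\tau=0$ and $\sigma_j=\log^{-2}(ej)$, which is slower than any power of $j$.

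## 3. Main results

### 3.1. Gaussian approximation

Define $\tilde M$ and $\tilde N$ by putting $\tilde S_n$ in place of $S_n$.

**Theorem 3.1 (One-sided maxima).** *Under Assumptions 2.1 and 2.2, for every $\tau\in[0,1)$,*
$$d_K(\mathcal L(M),\mathcal L(\tilde M))\le C\Lambda^{3/2}n^{-1/2}.$$

**Theorem 3.2 (Two-sided maxima).** *Under Assumption 2.1, for every $\tau\in[0,1]$ and $\beta\in[1,2]$,*
$$d_K(\mathcal L(N),\mathcal L(\tilde N))\le CA_\beta\,n^{-(2\beta-1)/6}.$$

**Remarks.** If $j_0$ and $\tau$ are fixed, Theorem 3.1 gives $Cn^{-1/2}$. Under the exact hypotheses of LLM, it gives $Cn^{-1/2}(\log n)^{3(1-a)/2}$, which is optimal by Proposition 4.1. In Theorem 3.2, the constant depends on $c_0$ alone.

Both theorems follow from the next result. Put $W=n^{-1/2}\sum_iZ_i$ and $\mathsf e(K)=\mathbb P(W\in K)-\gamma(K)$.

**Theorem 3.3 (Polytopes).** *Suppose Assumption 2.1 holds. Let $K$ be a polytope with $m$ constraints, let $L\ge\log(em)$, and put $\rho=L^{3/2}n^{-1/2}$. Then:*

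*(a) $|\mathsf e(K)|\le C\rho$.*

*(b) $|\mathsf e(K)|\le C\rho\,\big(\gamma(K^{[2]})+e^{-L}+\rho\big)^{1/2}$.*

*(c) If $K\subset\{z:|\langle a_0,z\rangle|\le t\}$ for a unit vector $a_0$ and some $t\ge n^{-1/2}$, then $|\mathsf e(K)|\le C(n^{-1/2}+t\rho)$.*

**Remarks.** Part (a) removes the factor $\log^{3/2}(en)$ from (1.1). It requires tail bounds in all directions, whereas (1.1) requires them only for coordinates. Parts (b) and (c) are what eliminate the dimension. By monotone limits, all three parts allow strict inequalities among the constraints.

### 3.2. Multiplier bootstrap approximation

Let $S_n^\star=n^{-1/2}\sum_i\xi_i^\star(X_i-\bar X)$, with independent standard normal multipliers $\xi_i^\star$, and let $\hat\sigma_j^2=n^{-1}\sum_i(X_{i,j}-\bar X_j)^2$. Define $M^\star$ and $N^\star$ from the ratios $S^\star_{n,j}/\hat\sigma_j^\tau$, taking a ratio to be zero if $\hat\sigma_j=0$.

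**Theorem 3.4 (Bootstrap approximation).** *Let $1\le x\le\log n$. Under the conditions of Theorems 3.1 and 3.2 respectively, each of the following holds with probability at least $1-2e^{-x}$:*
$$d_K(\mathcal L(M),\mathcal L(M^\star|X))\le C\Lambda^{3/2}(x/n)^{1/2},$$
$$d_K(\mathcal L(N),\mathcal L(N^\star|X))\le CA_\beta\,(x/n)^{(2\beta-1)/6}.$$

**Remarks.** Integrating over $x$ shows that the expected bootstrap errors obey the bounds of Theorems 3.1 and 3.2, with no logarithmic loss.

The proofs use several earlier ideas. Bounding the measures of faces through disjoint normal cones is due to Nazarov (2003), and Fang et al. (2023) applied it to higher derivatives. Lopes and Masini (2026) used the log-concavity of facet measures, and compared covariance matrices through relative errors on pairs of coordinates. Matching three moments by a vector with a Gaussian component appears in Zhilova (2020), and Aronow and Lopatto (2026) removed a logarithm by a dropout calibrated to third moments. Conditioning a two-sided Gaussian maximum on its leading coordinate appears in Vijaykumar (2026). Our induction is of the kind used by Bolthausen (1982), and (D.2) is a form of the Gaussian tube formula (Taylor, 2006).

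Two further ingredients drive the improvement. One is a Taylor bound of order greater than three for the Gaussian measure of a polytope, valid for steps up to the natural size $L^{-1/2}$ (Lemma D.1). The other is a limit theorem that is local in one direction and uniform over polytopes in the others (Proposition C.1).

## 4. Examples showing optimality

If $p=1$ and $X_1$ is a random sign, then $M$ and $N$ have atoms of order $n^{-1/2}$. So no amount of decay gives a faster rate. The remaining cases are covered below, with $\tau=0$ and an absolute constant $c_0$.

**Proposition 4.1.**

*(a) For $\beta\in[1,2]$ and large $n$, some model with $A_\beta=1$ has $d_K(\mathcal L(N),\mathcal L(\tilde N))\ge cn^{-(2\beta-1)/6}$.*

*(b) For $\beta<1$ and every $n$, the supremum of $d_K(\mathcal L(N),\mathcal L(\tilde N))$ over models with $A_\beta=1$ equals one.*

*(c) For large $n$, some model satisfying the assumptions of LLM has $d_K(\mathcal L(M),\mathcal L(\tilde M))\ge cn^{-1/2}(\log n)^{3(1-a)/2}$.*

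## 5. Conclusions

Variance decay gives max statistics the same rate of Gaussian approximation as a scalar mean. For two-sided maxima, decay of order $\log^{-2}j$ suffices under arbitrary correlations, and no smaller power does.

The directional tail condition is essential to our argument. In particular, we do not settle the conjecture of Chernozhukov et al. (2026) on a bound free of $\log n$ when only the coordinates are bounded, and we do not treat the multinomial model of LLM. The lower bounds in Proposition 4.1 concern Gaussian approximation, so other resampling schemes might do better when $\beta<2$.

# Supplementary Material

**Organization of appendices.** Appendix A deduces Theorems 3.1 and 3.2 from Theorem 3.3, and Appendix B treats the bootstrap. Theorem 3.3 is proved in Appendix C. Appendix D contains the Gaussian estimates, and does not rely on Appendices A–C. Appendix E proves Proposition 4.1, and Appendix F states the standard results used.

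## A. Proofs of Theorems 3.1 and 3.2

Here and in Appendix B, we may assume that $n$ is large. Fix $t$, and put $a_j=\Sigma^{1/2}e_j/\sigma_j$ and $r_j=t/\sigma_j^{1-\tau}$. For $M$, let
$$K_j=\{z:\langle a_i,z\rangle\le r_i\text{ for all }i\le j\}.$$
For $N$, use $|\langle a_i,z\rangle|$ instead, and rescale so that $\sigma_1=1$. In both cases the approximation error at $t$ is $\mathsf e(K_p)$. Define
$$B_j^\pm=K_{j-1}\cap\{\pm\langle a_j,z\rangle>r_j\},\qquad u_j=C_2\max\{\log^{1/2}(ej),\,n^{-1/6}\log(ej)\},$$
where $C_2$ is a large constant depending on $c_0$.

Let $h=n^{-1/2}$. So that the argument can be reused for the bootstrap, we rely only on the bounds $n^{-1/2}\le h\le(\log n/n)^{1/2}$ and three facts. In them, $L\ge\log(2ej)$ and $\rho=hL^{3/2}$.

- **(F1)** For $K\in\{K_j,B_j^\pm\}$, we have $|\mathsf e(K)|\le C\rho(\gamma(K^{[2]})+e^{-L}+\rho)^{1/2}$, and hence $|\mathsf e(K)|\le C\rho$.
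- **(F2)** In the two-sided case, if $h\le t\le1$ and $\rho\le c$, then $|\mathsf e(K_j)|\le C(h+t\rho)$.
- **(F3)** If $j\ge\lfloor n^{1/10}\rfloor$ and $r_i\ge u_i$ for all $i>j$, then $|\mathsf e(K_p)-\mathsf e(K_j)|\le Ch$.

The first two follow from Theorem 3.3. For the third, (F.1) shows that $|\langle a_i,W\rangle|$ and $|\langle a_i,G\rangle|$ exceed $u_i$ with probability at most $Ci^{-31}$. The sum over $i>n^{1/10}$ is at most $Cn^{-3}$.

**Lemma A.1.** *If $1\le m\le p$ and $r_j\ge u_j$ for all $j>m$, then $|\mathsf e(K_p)-\mathsf e(K_m)|\le Ch$.*

*Proof.* For $j>m$, the set $K_{j-1}\setminus K_j$ is either $B_j^+$ or the disjoint union of $B_j^+$ and $B_j^-$. Also, $\gamma((B_j^\pm)^{[2]})\le1-\Phi(u_j-2)\le j^{-4}$. Applying (F1) with $L=4\log(ej)$ gives
$$|\mathsf e(K_{j-1})-\mathsf e(K_j)|\le Chj^{-2}\log^{3/2}(ej)+Ch^{3/2}\log^{9/4}(ej).$$
The sum over $m<j\le n^{1/10}$ is at most $Ch$, and (F3) handles the remaining indices. ∎

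We also use the following consequence of monotonicity. The error at any $t<t_*$ is at most the error at $t_*$ plus the Gaussian distribution function at $t_*$.

**Proof of Theorem 3.2.** Put $q=3/(2\beta-1)\in[1,3]$ and $t_*=C_3C_2A_\beta h^{1/q}$, with $C_3$ large. Note that $t_*\ge h$. Since $\mathbb P(\tilde N\le t_*)\le t_*$, it suffices to prove $|\mathsf e(K_p)|\le Ct_*$ for $t\ge t_*$.

Let $L_0=1\vee(C_2A_\beta/t)^{2q/3}$, and let $m$ be the largest $j\le p$ with $\log(ej)\le L_0$. For $j>m$, write $\ell=\log(ej)$. Then
$$r_j\ge t\ell^\beta/A_\beta\ge C_2\sqrt\ell.$$
If $\ell\ge n^{1/3}$, we also have $r_j\ge C_2n^{-(2\beta-1)/6}\ell^\beta\ge C_2n^{-1/6}\ell$. So $r_j\ge u_j$, and Lemma A.1 applies.

With $L=2L_0$, we have $\rho\le3h+3t_*/(C_3t)$, which is small. Using (F2) for $t\le1$ and (F1) for $t>1$, we obtain
$$|\mathsf e(K_p)|\le Ch+C(t\wedge1)\rho\le Ct_*.\qquad∎$$

**Proof of Theorem 3.1.** We may assume $h\Lambda^{3/2}\le1$. Sudakov's inequality and Gaussian concentration give $b=b(\epsilon_0)\in(0,1]$ such that
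$$\mathbb P\big(\max_{j\le J}\langle a_j,G\rangle\le3\big)\le CJ^{-b}\qquad(J\le k).\tag{A.1}$$
Put $\kappa=\alpha(1-\tau)$, $k'=k\wedge\lceil n^{1/b}\rceil$ and $t_*=(k')^{-\kappa}/c_1$.

Suppose $t\ge t_*$, and let $J=1\vee\lfloor(c_1t)^{-1/\kappa}\rfloor\le k'$. For $j\ge j_0$ we have $r_j\ge c_1^{-2}(j/2J)^\kappa$. Hence $r_j\ge C_2\log(ej)\ge u_j$ whenever $\log j\ge C(\Lambda+\log J)$. Lemma A.1 therefore applies with some $m\ge J$ satisfying
$$\log(2em)\le L:=C(\Lambda+\log J).$$
If $J\ge2$, then $r_j\le1$ for all $j\le J$. So $\gamma(K_m^{[2]})\le CJ^{-b}$ by (A.1), a bound that is trivial when $J=1$. Since $\log J\le C\log n$, (F1) yields
$$|\mathsf e(K_p)|\le Ch+ChL^{3/2}J^{-b/2}+C(hL^{3/2})^{3/2}\le Ch\Lambda^{3/2}.\tag{A.2}$$

Now suppose $t\le t_*$, so that $r_j\le1$ for $j\le k'$. If $k'<p$, then $\mathbb P(\tilde M\le t_*)\le Ch$ by (A.1) or part 3 of Assumption 2.2, and monotonicity finishes the proof. If $k'=p$, then (A.2) holds directly with $J=m=p$. ∎

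## B. Proof of Theorem 3.4

By Theorems 3.1 and 3.2, it suffices to compare the bootstrap and Gaussian laws. Let $\hat G=n^{-1/2}\sum_i\xi_i^\star(Z_i-\bar Z)$. Given the $Z_i$, this vector is centered Gaussian, and its covariance $\hat C$ is their sample covariance.

For a set $K$ from Appendix A, form $\hat K$ by replacing each $r_j$ with $r_j(\hat\sigma_j/\sigma_j)^\tau$. Redefine
$$\mathsf e(K)=\mathbb P(\hat G\in\hat K\,|\,X)-\gamma(K),\qquad h=\sqrt{x/n}.$$
We verify (F1)–(F3), for all $t$ at once, on an event of probability at least $1-2e^{-x}$. Appendix A then gives the theorem.

For a fixed unit vector $u$ and $1\le y\le Cn^{1/3}$, the bounds (F.1) and (F.2) give $|u^\top(\hat C-I)u|\le C\sqrt{y/n}$ with probability at least $1-4e^{-y}$. Take $y=x+C\log(ej)$, and use a $1/4$-net in each subspace spanned by at most three of $a_1,\dots,a_j$. A union bound shows that, with probability at least $1-e^{-x}$,
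$$|u^\top(\hat C-I)u|\le Ch\sqrt{\log(ej)}\,|u|^2$$
on all these subspaces, for all $j$ with $\log(ej)\le n^{1/3}$. This also controls $\hat\sigma_j^2/\sigma_j^2=a_j^\top\hat Ca_j$.

If $\rho\le c$, then $L\le n^{1/3}$, and Lemma D.2 with $\eta=Ch\sqrt L$ gives (F1) and (F2). If $\rho>c$, then (F1) is trivial.

For (F3), let $E$ be the event that $|S^\star_{n,j}|>u_j(\sigma_j\wedge\hat\sigma_j)$ for some $j>n^{1/10}$. Given the data, $S^\star_{n,j}$ is $\mathcal N(0,\hat\sigma_j^2)$. Given the multipliers,
$$S^\star_{n,j}/\sigma_j=n^{-1/2}\sum_i(\xi_i^\star-\bar\xi^\star)\langle a_j,Z_i\rangle$$
is a sum to which (F.1) applies. Outside an event of probability $Cn^{-3}$, we have $\sum_i(\xi_i^\star)^2\le4n$ and $\max_i|\xi_i^\star|\le3\sqrt{\log n}$. Thus
$$\mathbb P(E)\le Cn^{-3}+C\sum_{j>n^{1/10}}j^{-31}\le Cn^{-3}.$$
By Markov's inequality, $\mathbb P(E|X)\le1/n$ with probability at least $1-e^{-x}$. Off $E$, we have $|S^\star_{n,j}|/\hat\sigma_j^\tau\le u_j\sigma_j^{1-\tau}$ for all $j>n^{1/10}$. This proves (F3). ∎

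## C. Proof of Theorem 3.3

Let $d$ be the dimension of $Z_1$. We may append an independent standard normal coordinate, which increases $c_0$ by at most an absolute constant, and so assume $d\ge2$. Write $z=(z_0,z')\in\mathbb R\times\mathbb R^{d-1}$, and put $T_n=Z_1+\dots+Z_n$ and $\Gamma_n=\sqrt nG$.

### C.1. A local estimate

For $\vartheta\in(0,1]$, let $\mathcal B$ be the space of continuous real functions in $L^1(\mathbb R)$ whose Fourier transforms vanish outside $[-\vartheta,\vartheta]$. Define
$$\delta_n=\sup\big|\mathbb E\,\psi(T_{n,0})1_K(T_n')-\mathbb E\,\psi(\Gamma_{n,0})1_K(\Gamma_n')\big|.$$
The supremum is over probability densities $\psi\in\mathcal B$ and polytopes $K\subset\mathbb R^{d-1}$ with at most $m$ constraints.

**Proposition C.1.** *For some $\vartheta$ depending only on $c_0$, we have $\delta_n\le CL^{3/2}/n$ for all $n$.*

*Proof.* Let $n\ge2$, $l=\lfloor n/2\rfloor$ and $\epsilon\ge L$, and put
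$$D=\sqrt L/n+\delta_l/\epsilon.$$
Until the last step, constants do not depend on $\vartheta$ or $\epsilon$.

*Step 1: anti-concentration.* For a function $\chi$ on $\mathbb R$, let $\bar\chi_i$ be the supremum of $|\chi|$ on $[i/\vartheta,(i+1)/\vartheta]$. Put $\|\chi\|_*=\vartheta^{-1}\sum_{i\in\mathbb Z}\bar\chi_i$. For $\chi\in\mathcal B$, (F.3) gives
$$\|\chi\|_*\le\|\chi\|_{L^1}+\vartheta^{-1}\|\chi'\|_{L^1}\le2\|\chi\|_{L^1}.$$
Let $F(y)=(\sin(y/2)/(y/2))^2$. If $\|\chi\|_*<\infty$, then $2\sum_i\bar\chi_iF(\vartheta y-i)$ belongs to $\mathcal B$, dominates $|\chi|$, and has integral $4\pi\|\chi\|_*$. In particular, each $\chi\in\mathcal B$ is a difference of nonnegative members of $\mathcal B$ with integrals at most $C\|\chi\|_{L^1}$.

Call a random vector *spread* if it has an independent summand distributed as $T_l$, or as $\sqrt vG$ with $v\ge n/8$. For a spread vector $Y$ and an interval $J$,
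$$\mathbb E\big[|\chi(Y_0)|\,1\{g(Y')\in J\}\big]\le C\|\chi\|_*\big(|J|\sqrt L/n+\delta_l\big).\tag{C.1}$$
To see this, majorize $|\chi|$ as above, condition on the other summands, and replace $T_l$ by $\Gamma_l$ if necessary. The Gaussian expectation factorizes. Its factors are at most $C\|\chi\|_*/\sqrt n$ and $C|J|\sqrt{L/n}$, the latter by Lemma D.1(iii).

*Step 2: smoothing.* Fix $\psi$ and $K$. Let $s_*=C_0L$, with $C_0$ large enough for Lemma D.1 to apply below, and let $U$ be uniform on $[0,1]$. Define
$$\varphi^\pm(z')=\mathbb P\big(g(z'+\sqrt{s_*}G')\le\pm\epsilon U\big),\qquad R=\sqrt{s_*}\max_j|\langle a_j,G'\rangle|.$$
Then $\|R\|_3\le CL$, and
$$\pm(1_K-\varphi^\pm)(z')\le\mathbb P(|g(z')|\le R-\epsilon U),\qquad|1_K-\varphi^\pm|(z')\le\mathbb P(|g(z')|\le R+\epsilon).\tag{C.2}$$
Use the first inequality for $T_n$ and the second for $\Gamma_n$. Since $\mathbb P(\epsilon U\le R\,|\,R)\le R/\epsilon$, Step 1 bounds the total smoothing error by
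$$CLD+C\epsilon\sqrt L/n.\tag{C.3}$$
It remains to compare $\mathbb E\Psi(T_n)$ with $\mathbb E\Psi(\Gamma_n)$, where $\Psi(z)=\psi(z_0)\varphi^\pm(z')$.

*Step 3: two rounds of replacement.* Let the $\zeta_i$ be independent, equal to $2$ with probability $1/8$ and to $0$ otherwise. Let the $G_i$ be independent copies of $G$. As $\mathbb E\zeta_i^2=1/2$ and $\mathbb E\zeta_i^3=1$, the vectors $Z_i$ and $\zeta_iZ_i+G_i/\sqrt2$ have the same moments through order three.

In steps $k=0,\dots,n-1$, replace the former by the latter, one index at a time. In steps $k=n,\dots,2n-1$, replace each $\zeta_iZ_i$ by an independent copy of $G/\sqrt2$.

Put $s_k=(k\wedge n)/4$. The sums before and after step $k$ have the form $Y_k+\sqrt{s_k}G+\xi$, with independent terms, where only $\xi$ changes. The vector $Y_k$ is spread: it contains $T_l$ if $k<n/2$, and a Gaussian summand of variance at least $n/8$ otherwise.

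Averaging over $G$ turns $\Psi$ into a product $\psi_k(z_0)\varphi_k(z')$. Put
$$t_k=s_*+s_k,\qquad\lambda_k=\sqrt{L/t_k},\qquad\varsigma_k=\vartheta\wedge(k+1)^{-1/2}.$$
Since $s_k\ge k/8$, we have
$$\varsigma_k\le C\lambda_k,\qquad\sum_k\varsigma_k^4\le C\vartheta^2,\qquad\sum_k\lambda_k^{7/3}+\sum_{k\ge n}\lambda_k^2\le CL.\tag{C.4}$$

The function $\varphi_k$ is an average over $U$ of rescaled Gaussian measures of polytopes. Lemma D.1 applies to these with $\eta=t_k^{-1/2}$. After averaging, the majorant in that lemma becomes
$$\mathcal E_k(z')=\mathbb P\big(0<g(z'+\sqrt{t_k}G')\mp\epsilon U\le\lambda_k^{-1}\big)+e^{-L}\,\mathbb E\exp\Big(-\frac{|g(z')\mp\epsilon U|}{2\sqrt{t_k}}\Big).$$
By (C.1), for spread $Y$, the law of $g(Y')\mp\epsilon U$ weighted by $|\chi(Y_0)|$ has density at most $C\|\chi\|_*D$. Therefore
$$\mathbb E\big[|\chi(Y_{k,0})|\,\mathcal E_k(Y_k')\big]\le C\|\chi\|_*\lambda_k^{-1}D.\tag{C.5}$$

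For $j\le4$, (F.3) and differentiation of the Gaussian kernel give $\|\psi_k^{(j)}\|_{L^1}\le C\varsigma_k^j$. Hence the functions
$$\chi_j(y)=\sup_u|\psi_k^{(j)}(y+u)|\,(1+\vartheta|u|)^{-2}$$
satisfy $\|\chi_j\|_*\le C\|\psi_k^{(j)}\|_*\le C\varsigma_k^j$.

*Step 4: the error in one replacement.* Let $\mathcal R_jf$ denote the remainder after the Taylor polynomial of degree $j$, at the point $Y_k$ and with increment $\xi$. Then
$$\mathcal R_3(\psi_k\varphi_k)=\psi_k(Y_{k,0}+\xi_0)\,\mathcal R_3\varphi_k+\sum_{i=0}^3\frac1{i!}\,\partial_{\xi'}^i\varphi_k(Y_k')\,\mathcal R_{3-i}\psi_k.\tag{C.6}$$
With $\Xi=(1+|\xi_0|)^6$, we have
$$|\psi_k(Y_{k,0}+\xi_0)|\le\Xi\chi_0(Y_{k,0}),\qquad|\mathcal R_{3-i}\psi_k|\le\Xi\chi_{4-i}(Y_{k,0}).$$
Apply Lemma D.1 conditionally on $Y_k$, and then (C.5). The first term of (C.6) and the terms with $i\ge1$ have total expected absolute value at most
$$CD\Big(\lambda_k^{7/3}+\sum_{i=1}^3\lambda_k^{i-1}\varsigma_k^{4-i}\Big)\le CD\lambda_k^{7/3}.$$

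The term with $i=0$ needs cancellation. Its expectation is $\mathbb E[\chi(Y_{k,0})\varphi_k(Y_k')]$, where $\chi$ is the convolution of $\psi_k^{(4)}$ with a measure of mass $\mathbb E\xi_0^4/24$. Thus $\chi\in\mathcal B$ and $\|\chi\|_{L^1}\le C\varsigma_k^4$. Also, $\varphi_k$ is an average of indicators of polytopes. So, if $k<n/2$, Step 1 lets us replace the summand $T_l$ of $Y_k$ by $\Gamma_l$ at cost $C\varsigma_k^4\delta_l$.

In every case there is now a Gaussian summand of variance at least $n/8$. Integrate over its coordinate $0$, moving four derivatives onto its density. This bounds the remaining expectation by $Cn^{-5/2}$.

For $k<n$, the two Taylor polynomials have equal expectations. For $k\ge n$, their cubic terms remain. Those involving a derivative of $\varphi_k$ contribute at most $CD\lambda_k^2$, by Lemma D.1(i) and (C.5). The other contributes at most $C\sup|\psi_k^{(3)}|\le Cn^{-2}$.

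*Step 5: recursion.* Summing over $k$, and using (C.3) and (C.4), we obtain
$$\delta_n\le C\epsilon\sqrt L/n+C(L/\epsilon+\vartheta^2)\,\delta_l.$$
Choose $\vartheta$ small and $\epsilon/L$ large, so that the coefficient of $\delta_l$ is at most $1/6$. Since $n\le3l$, this gives $n\delta_n\le CL^{3/2}+\frac12l\delta_l$. Fourier inversion gives $\sup\psi\le1$, so $\delta_1\le1$. Induction completes the proof. ∎

### C.2. Proof of parts (a) and (c)

Use the density $\psi(y)=\vartheta F(\vartheta y)/(2\pi)$. For (a), append an independent standard normal coordinate to $Z_1$, and label it $0$. The difference defining $\delta_n$ for the polytope $\sqrt nK$ is then $\mathsf e(K)\,\mathbb E\psi(\sqrt nG_0)$. As $\mathbb E\psi(\sqrt nG_0)\ge c/\sqrt n$, part (a) follows.

For (c), rotate so that $a_0$ is the direction of coordinate $0$. Let $V$ have density $\psi$, and choose the constant $b$ so that $\mathbb P(|V|\le b)=3/4$. Write $\mathsf d(B)=\mathbb P(T_n\in B)-\mathbb P(\Gamma_n\in B)$. Let $Q$ be any translate of $\sqrt nK$ along $a_0$, and let $\Delta$ be the supremum of $|\mathsf d(Q)|$ over these translates. Put
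$$Q_+=Q+[-b,b]a_0,\qquad Q_-=\{z:z+[-b,b]a_0\subset Q\}.$$
By Fourier–Motzkin elimination, each set is defined by at most $(m+2)^2$ linear inequalities. Each also lies in a slab of width $2(t\sqrt n+b)$. Integrating Proposition C.1 over the sections at $z_0=y$, with $4L$ in place of $L$, gives
$$|\mathbb E\,\mathsf d(Q_\pm-Va_0)|\le C(t\sqrt n+b)L^{3/2}/n\le Ct\rho.$$

For every $v$, the set $Q-va_0$ lies between $Q_--va_0$ and $Q_+-va_0$. If $|v|\le b$, so does $Q$. By convexity, each resulting set difference meets every line parallel to $a_0$ in length at most $2b$. Its probability under $\Gamma_n$ is therefore at most $b/\sqrt n$. It follows that
$$\pm\tfrac34\mathsf d(Q)\le\pm\mathbb E\,\mathsf d(Q_\pm-Va_0)+\tfrac14\Delta+b/\sqrt n.$$
Taking the supremum over $Q$ and both signs proves (c). ∎

### C.3. Proof of part (b)

Put $q=\gamma(K^{[2]})+e^{-L}+\rho$. By (a), we may assume $q\le c$. We repeat Steps 2–4 in the whole space, with $\psi\equiv1$, with $g$ the function defining $\sqrt nK$, and with
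$$\epsilon=Lq^{-1/2}\le(Ln)^{1/4}\le\sqrt n/4.$$
Part (a) and Lemma D.1(iii) give
$$\mathbb P(g(Y)\in J)\le C|J|\sqrt{L/n}+C\rho\qquad\text{for spread }Y,\tag{C.7}$$
$$\mathbb P(g(\Gamma_n)\in J)\le Cq|J|\sqrt{L/n}\qquad\text{for }J\subset(-\infty,\sqrt n].\tag{C.8}$$
By (C.2), the smoothing error is at most
$$C\rho L/\epsilon+Cq\epsilon\sqrt{L/n}+\mathbb P(R>\sqrt n/2)\le C\rho\sqrt q.$$
Here we used $\mathbb P(R>\sqrt n/2)\le CL^3n^{-3/2}\le C\rho^2$.

Next, the laws of $Y_k+\sqrt{t_k}G$ and $\Gamma_n$ differ by at most $C\rho$ on polytopes with $m$ constraints. To check this, first replace $T_l$ by $\Gamma_l$ if $k<n/2$, using (a). There is then a Gaussian summand of variance at least $n/8$. By Lemma D.1(i)–(ii) and the bound $\mathcal E\le2$, each of the at most $n$ non-Gaussian summands can be replaced by a Gaussian one at cost $C(L/n)^{3/2}$. The result is $\sqrt vG$ with $|v-n|\le CL$. By Lemma D.2(i), changing $v$ to $n$ costs $CL^2/n\le C\rho$.

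Consequently, (C.8) holds for $Y_k+\sqrt{t_k}G$ after adding $C\rho$. Use this for the first term of $\mathcal E_k$, noting that $\lambda_k^{-1}+\epsilon\le\sqrt n$. Use (C.7) for the second term. We get
$$\mathbb E\,\mathcal E_k(Y_k)\le C\lambda_k^{-1}\Big((q+\sqrt Le^{-L})\sqrt{L/n}+\rho/\epsilon\Big)\le C\lambda_k^{-1}\sqrt{qL/n}.$$
All terms with derivatives of $\psi$ now vanish. By (C.4), the replacement errors sum to at most $CL\sqrt{qL/n}=C\rho\sqrt q$. ∎

## D. Technical lemmas

Let $K=\{g\le0\}\subset\mathbb R^d$ have $m$ constraints, and let $L\ge\log(em)$. Define
$$f(w)=\mathbb P(w+G\in K),\qquad\mathcal E(w)=\mathbb P\big(0<g(w+G)\le L^{-1/2}\big)+e^{-L-|g(w)|/2}.$$

**Lemma D.1.** *Suppose $\|\langle u,Z\rangle\|_{\psi_1}\le c_0$ for all unit vectors $u$. Let $\Xi\ge0$ be any random variable, possibly dependent on $Z$. Then the following hold for every $w$.*

*(i) For $i=1,2,3$, we have $\mathbb E[\Xi\,|\partial_Z^if(w)|]\le C\|\Xi\|_6L^{i/2}\mathcal E(w)$.*

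*(ii) If $0<\lambda:=\eta\sqrt L\le c$, then*
$$\mathbb E\Big[\Xi\,\Big|f(w+\eta Z)-\sum_{i=0}^3\frac{\eta^i}{i!}\partial_Z^if(w)\Big|\Big]\le C\|\Xi\|_6\,\lambda^{10/3}\mathcal E(w).$$

*(iii) For $u<v$, we have $\gamma(K^{[v]})-\gamma(K^{[u]})\le C(v-u)\sqrt L\,\big(\gamma(K^{[v+1]})+e^{-L}\big)$.*

*Proof.* Translate so that $w=0$, and normalize $\|\Xi\|_6=1$.

We may assume that the $a_j$ are linearly independent. Otherwise, use the normals $(\sqrt{1-\varepsilon^2}\,a_j,\varepsilon e_j)$ in $\mathbb R^{d+m}$, pad $Z$ with zeros, and let $\varepsilon\to0$. The indicators converge almost everywhere, so $f$ and its derivatives converge. So does $\mathcal E$, because $g(G)$ has no atoms. Fatou's lemma transfers the bounds.

Write
$$\mathcal S=\mathbb P(0<g(G)\le L^{-1/2}),\qquad\mathcal T=e^{-20L-|g(0)|}.$$

*Step 1: identities for face measures.* For nonempty $I\subset\{1,\dots,m\}$, let $F_I$ be the face of $K$ on which the constraints in $I$ are equalities. Let $\mathcal C_I$ be the cone generated by $\{a_j:j\in I\}$, and let $P_I$ be the projection onto its span. Let $b_I(x)$ be the common value of $P_I(z-x)$ for $z\in F_I$. With $\phi_d$ the standard Gaussian density, define
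$$\mu_I(x)=\int_{F_I}\phi_d(z-x)\,dz,\qquad\omega_I=\int_{\mathcal C_I}e^{-|y|^2/2}\,dy,\qquad\nu_j(x)=(r_j-\langle a_j,x\rangle)\mu_j(x).$$
Each integral uses Lebesgue measure of the appropriate dimension.

The function $\mu_I$ is positive and smooth, and it is log-concave by Prékopa's theorem. It is the product of a Gaussian density at $b_I(x)$ and the Gaussian measure of a convex set in the orthogonal complement. Bounding that set by a half-space gives
$$\mu_I(x)\le e^{-\operatorname{dist}(x,F_I)^2/2}\le\min\{e^{-|b_I(x)|^2/2},e^{-g(x)^2/2}\}.$$
Moreover, $\log\mu_I(x)+|x|^2/2$ is convex, being a log-Laplace transform. Evaluate its tangent inequality at $x=\nabla\log\mu_I(0)$, and use $\mu_I\le1$. This gives
$$|\nabla\log\mu_I(0)|^2\le2\log(1/\mu_I(0)).\tag{D.1}$$

Metric projection onto $K$ partitions its complement, up to null sets, into the cells $F_I+\mathcal C_I$. For $\varepsilon>0$, let $H_\varepsilon(x)=\mathbb E\exp(-\operatorname{dist}(x+G,K)^2/(2\varepsilon^2))$. Integrating over the cells gives
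$$H_\varepsilon(x)=f(x)+\sum_I\varepsilon^{|I|}\mu_I(x)\int_{\mathcal C_I}e^{-(1+\varepsilon^2)|y|^2/2-\varepsilon\langle b_I(x),y\rangle}\,dy.\tag{D.2}$$
The function $\operatorname{dist}(\cdot,K)^2/2$ has a Lipschitz gradient, and its Hessian inside the cell indexed by $I$ is $P_I$. Differentiating under the expectation therefore gives
$$\varepsilon^2\partial_v^2H_\varepsilon(x)=\sum_I\varepsilon^{|I|}\mu_I(x)\int_{\mathcal C_I}\big(\langle v,y\rangle^2-|P_Iv|^2\big)e^{-(1+\varepsilon^2)|y|^2/2-\varepsilon\langle b_I(x),y\rangle}\,dy.\tag{D.3}$$

The right sides of (D.2) and (D.3) are jointly smooth in $(\varepsilon,x)$, including at $\varepsilon=0$. The coefficients of $1,\varepsilon,\varepsilon^2$ in (D.2) are
$$V_0=f,\qquad V_1=\sqrt{\pi/2}\sum_j\mu_j,\qquad V_2=\sum_{|I|=2}\omega_I\mu_I-\sum_j\nu_j.$$
Compare coefficients of $\varepsilon^{i+2}$ in (D.3), and use polar coordinates in $\mathcal C_I$. For $i=0,1,2$, this yields
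$$|\partial_v^2V_i(x)|\le C\sum_{1\le|I|\le i+2}\omega_I|P_Iv|^2(1+|b_I(x)|)^{i+2-|I|}\mu_I(x).\tag{D.4}$$
For $i=0$, the identity itself is
$$\partial_v^2f(x)=\sum_{|I|=2}q_I(v)\,\omega_I\mu_I(x)-\sum_j\langle a_j,v\rangle^2\nu_j(x).\tag{D.5}$$
Here $q_I$ is a quadratic form in $P_Iv$, independent of $x$, with $|q_I(v)|\le C|P_Iv|^2$.

*Step 2: large and small faces.* From now on, $1\le|I|\le4$. There are at most $e^{4L}$ such sets. Call $I$ *large* if $\mu_I(0)\ge e^{-100L}$, and *small* otherwise. Write $\sum'$ for sums over large sets. Put $\ell_I=\eta\langle\nabla\log\mu_I(0),Z\rangle$. Log-concavity gives
$$\mu_I(\eta Z)\le\mu_I(0)e^{\ell_I}.\tag{D.6}$$

If $I$ is large, then $|b_I(0)|\le C\sqrt L$, and (D.1) gives $\|\ell_I\|_{\psi_1}\le C\lambda$. Thus $\mathbb Ee^{8|\ell_I|}\le2$ when $\lambda\le c$. On $\{y\in\mathcal C_I:|y|\le L^{-1/2}\}$, the Gaussian density at $b_I(0)+y$ is comparable to its value at $b_I(0)$. So the corresponding part of the cell has Gaussian measure at least $cL^{-|I|/2}\omega_I\mu_I(0)$. Up to null sets, these parts are disjoint and lie in $\{0<g\le L^{-1/2}\}$. Hence
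$${\sum_I}'L^{-|I|/2}\omega_I\mu_I(0)\le C\mathcal S.\tag{D.7}$$

If $I$ is small, put $T=\log(1/\mu_I(0))$ and $\theta=10\sqrt{L/T}<1$. Then
$$\mu_I(\eta Z)\le\mu_I(\eta Z)^\theta\le e^{-\theta T+\theta\ell_I},\qquad\|\theta\ell_I\|_{\psi_1}\le C\lambda.$$
Since $T\ge\max\{100L,g(0)^2/2\}$, we have $\theta T\ge50L+2|g(0)|$. Therefore
$$\mu_I(0)^{1/2}+\|\mu_I(\eta Z)^{1/2}\|_2\le Ce^{-25L-|g(0)|}.$$
We also have $(1+|b_I|)^3\mu_I\le C\mu_I^{1/2}$ and $|\nabla\mu_I(0)|+|\nabla\nu_j(0)|1_{\{I=\{j\}\}}\le C\mu_I(0)^{1/2}$. Every fixed moment of $|P_IZ|$ is bounded. By Hölder's inequality, the small sets therefore contribute at most $C\mathcal T$ to each expected sum below.

Combining (D.4), (D.6) and (D.7), we obtain
$$\mathbb E\big[\Xi\,|\partial_Z^2V_i(\eta Z)|\big]\le C(L^{1+i/2}\mathcal S+\mathcal T)\qquad(i=0,1,2).\tag{D.8}$$
This holds for all $0\le\eta\le cL^{-1/2}$. In the same way,
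$$\sum_j\mu_j(0)\le C(\sqrt L\,\mathcal S+\mathcal T),\qquad\sum_{|I|=2}\omega_I\mu_I(0)+\sum_j(1+|r_j|)\mu_j(0)\le C(L\mathcal S+\mathcal T).\tag{D.9}$$

Since $\nabla f=-\sum_j\mu_ja_j$, part (i) follows for $i=1,2$. Also, $\sum_j\mu_j(0)$ is the derivative of $\gamma(K^{[u]})$ at $u=0$. Applying (D.9) to each enlargement of $K$ and integrating proves (iii).

*Step 3: first-order remainders of face measures.* For a smooth function $\chi$, write
$$B\chi=\chi(\eta Z)-\chi(0)-\eta\partial_Z\chi(0).$$
We use the identity $\mathbb E|B\chi|=2\mathbb E(B\chi)_+-\mathbb EB\chi$. Log-concavity bounds the positive part for each face, while (D.8) bounds the signed sum over faces. Precisely, for large $I$,
$$\mathbb E(B\mu_I)_+\le\mu_I(0)\,\mathbb E(e^{\ell_I}-1-\ell_I)\le C\lambda^2\mu_I(0),\qquad\|B\mu_I\|_8\le C\mu_I(0).$$
Taylor's formula and (D.8) give $|\mathbb EBV_i|\le C(\lambda^2L^{i/2}\mathcal S+\mathcal T)$. The formula for $V_1$ and (D.7) now imply
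$${\sum_j}'\|B\mu_j\|_1\le C(\lambda^2\sqrt L\,\mathcal S+\mathcal T).$$

Put $y_j=\eta\langle a_j,Z\rangle$. Then $B\nu_j=(r_j-y_j)B\mu_j-y_j\ell_j\mu_j(0)$. For large $j$, the bounds $|r_j|\le C\sqrt L$ and $|y_j|\le1+y_j^2$ give
$$\|B\nu_j\|_1\le C\sqrt L\big(\|B\mu_j\|_1+\lambda^2\mu_j(0)\big),\qquad\|B\nu_j\|_4\le C\sqrt L\,\mu_j(0).$$

Since $\sum_{|I|=2}\omega_I\mu_I=V_2+\sum_j\nu_j$, the same positive-part argument now applies to the sets of size two. Write $\chi_I=\omega_I\mu_I$ if $|I|=2$, and $\chi_{\{j\}}=\nu_j$. We conclude that
$${\sum_{|I|\le2}}'\|B\chi_I\|_1\le CL(\lambda^2\mathcal S+\mathcal T),\qquad{\sum_{|I|\le2}}'\|B\chi_I\|_4\le CL\mathcal S.\tag{D.10}$$

*Step 4: the Taylor remainder of $f$.* Let $\mathcal R$ be the remainder in (ii), and let $B_s$ denote $B$ with $s\eta$ in place of $\eta$. The bounds (D.10) also hold for $B_s$ when $0\le s\le1$. By (D.5),
$$|\mathcal R|\le C\eta^2\int_0^1\sum_{|I|\le2}|P_IZ|^2\,|B_s\chi_I|\,ds.$$
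Hölder's inequality gives
$$\mathbb E\big[\Xi|P_IZ|^2|B_s\chi_I|\big]\le\big\|\Xi|P_IZ|^2\big\|_{16/3}\,\|B_s\chi_I\|_1^{3/4}\,\|B_s\chi_I\|_4^{1/4},$$
and the first factor is at most $C$. Applying Hölder's inequality to the sum over large $I$, we get
$$\mathbb E[\Xi|\mathcal R|]\le C\lambda^2(\lambda^2\mathcal S+\mathcal T)^{3/4}\mathcal S^{1/4}+C\mathcal T\le C\lambda^{7/2}\mathcal S+C\mathcal T^{3/4}.$$

Now apply this bound with $L+\log(1/\lambda)$ in place of $L$, decreasing $c$ if necessary. This does not increase $\mathcal S$. It multiplies $\mathcal T$ by $\lambda^{20}$, and it multiplies $\lambda$ by at most $(1+\log(1/\lambda))^{1/2}$. Since $10/3<7/2$, part (ii) follows.

Finally, take $\eta=cL^{-1/2}$ in the identity
$$\tfrac16\eta^3\partial_Z^3f(0)=\eta^2\int_0^1(1-s)\big(\partial_Z^2f(s\eta Z)-\partial_Z^2f(0)\big)\,ds-\mathcal R.$$
Then (D.8) and (ii) give (i) for $i=3$. ∎

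**Lemma D.2.** *Let $\hat G\sim\mathcal N(0,\hat C)$, and let $\hat K$ have the same normals as $K$, with thresholds $\hat r_j$. Let $\eta\le c$.*

*(i) Suppose $|u^\top(\hat C-I)u|\le\eta|u|^2$ on every span of at most two normals, and $|\hat r_j-r_j|\le\eta(1+|r_j|)$. Then*
$$|\mathbb P(\hat G\in\hat K)-\gamma(K)|\le C\eta L\min\{1,\ \gamma(K^{[2]})+e^{-L}+\eta L\}.$$

*(ii) Suppose the bound on $\hat C$ holds on every span of at most three normals. Suppose also that $r_j>0$, that $|\hat r_j-r_j|\le\eta r_j$, and that $K\subset\{|\langle a_1,z\rangle|\le t\}$ with $t\le1$. Then the left side is at most $Ct\eta L$.*

*Proof.* (i) The perturbation used in Lemma D.1, with $\hat C$ replaced by $\hat C\oplus I$, lets us assume that the normals are independent. For $0\le\theta<1$, put $C_\theta=I+\theta(\hat C-I)$. Let $K_\theta$ have thresholds $r_j+\theta(\hat r_j-r_j)$, and let $Q(\theta)=\mathbb P(C_\theta^{1/2}G\in K_\theta)$.

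Fix $\theta$, and let $f$ and $\mu_I$ refer to the polytope $C_\theta^{-1/2}K_\theta$. Its unit normals are $C_\theta^{1/2}a_j/s_j$, where $s_j\in[1/2,2]$. The heat equation gives
$$Q'(\theta)=\tfrac12\operatorname{tr}\big(D_\theta\nabla^2f(0)\big)+\sum_j(\hat r_j-r_j)\mu_j(0)/s_j,\qquad D_\theta=C_\theta^{-1/2}(\hat C-I)C_\theta^{-1/2}.$$
On the span of any two new normals, the quadratic form of $D_\theta$ has norm at most $2\eta$. So (D.5) and (D.9) imply
$$|Q'(\theta)|\le C\eta L\big(\mathbb P(C_\theta^{1/2}G\in K_\theta^{[2]})+e^{-L}\big).$$
Integration gives the bound $C\eta L$. Applying that bound to $K^{[2]}$ and $K_\theta^{[2]}$ shows that the probability on the right is at most $\gamma(K^{[2]})+C\eta L$. A second integration completes the proof of (i).

(ii) We have $(1-\eta)K\subset\hat K\subset(1+\eta)K$. After rescaling $\hat G$ and replacing $\eta$ by $C\eta$, we may therefore assume $\hat K=K$.

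Condition on $\langle a_1,\hat G\rangle=y$, where $|y|\le t$. The section of $K$ at $y$ is a polytope in $a_1^\perp$. If $u$ lies in the span of two of its normals, then $|u^\top\hat Ca_1|\le\eta|u|$. Hence $\langle u,\hat G\rangle$ has conditional mean at most $C\eta|u|$ in absolute value, and conditional variance within $C\eta|u|^2$ of $|u|^2$.

By (i), the conditional probabilities of the section under $\hat G$ and $G$ differ by at most $C\eta L$. The densities of $\langle a_1,\hat G\rangle$ and $\langle a_1,G\rangle$ are bounded, and differ by at most $C\eta$. Integrating over $|y|\le t$ proves (ii). ∎

## E. Proof of Proposition 4.1

In each example, $\Sigma$ is diagonal. The coordinates of $Z_1$ are independent, and each is standard normal or a centered standard exponential. Assumption 2.1 then follows from (F.1). Skewed independent coordinates are also used for the lower bound of Chernozhukov, Chetverikov and Koike (2023).

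(a) Let $y=n^{1/6}$, $q=2(1-\Phi(y))$ and $p=1+\lceil1/q\rceil$, so that $\log p\asymp n^{1/3}$. Make the first coordinate normal, with $\sigma_1=1$. Make the others exponential, with $\sigma_j=\log^{-\beta}(ep)$. Then $A_\beta=1$.

By (F.4), $\mathbb P(|W_2|>y)/q\to\cosh(1/3)$. At $t=y\sigma_2\asymp n^{-(2\beta-1)/6}$, independence gives
$$\mathbb P(\tilde N\le t)-\mathbb P(N\le t)=(2\Phi(t)-1)\big(e^{-1}-e^{-\cosh(1/3)}+o(1)\big)\ge ct.$$

(b) Choose $\beta'\in(\beta\vee\frac12,1)$, and use exponential coordinates with $\sigma_j=\log^{-\beta'}(ej)$. For fixed $n$ and $t>0$,
$$\mathbb P(\sigma_jW_j>t)\ge\exp\big(-n-t\sqrt n\log^{\beta'}(ej)\big).$$
These probabilities are not summable, so $N\to\infty$ almost surely as $p\to\infty$. Since $\beta'>1/2$, the Gaussian maximum $\tilde N$ stays bounded almost surely. Hence the distance tends to one.

(c) Let $p=\lceil e^{(\log n)^{1-a}}\rceil$, so that $k_n=p$. Make the first $p-1$ coordinates exponential with unit variance, and the last one normal with $\sigma_p=p^{-\alpha}$. The assumptions of LLM hold, since their upper bound on $\sigma_j$ applies only to $j\ge k_n$.

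Choose $t$ with $\Phi(t)^{p-1}=1/2$, so that $t\asymp\sqrt{\log p}$. By (F.4), $\mathbb P(W_1>t)\ge(1+\varepsilon)(1-\Phi(t))$ with $\varepsilon=ct^3/\sqrt n$. Bernoulli's inequality gives $\mathbb P(W_1\le t)\le\Phi(t)^{1+\varepsilon}$. Therefore
$$\mathbb P(\tilde M\le t)-\mathbb P(M\le t)\ge\Phi(tp^\alpha)\,(2^{-1}-2^{-1-\varepsilon})\ge c\varepsilon.\qquad∎$$

## F. Background results

Let $Y_1,\dots,Y_n$ be independent and centered, with $\|Y_i\|_{\psi_1}\le c_0$. Bernstein's tail inequality (Vershynin, 2018, Theorem 2.8.2) states that for $b\in\mathbb R^n$ and $u>0$,
$$\mathbb P\Big(\Big|\sum_ib_iY_i\Big|>u\Big)\le2\exp\Big(-c\min\Big\{\frac{u^2}{|b|^2},\frac u{\max_i|b_i|}\Big\}\Big).\tag{F.1}$$
The corresponding inequality for squares (Kuchibhotla and Chakrabortty, 2022, Theorem 3.1) states that for $y>0$,
$$\mathbb P\Big(\Big|\sum_i(Y_i^2-\mathbb EY_i^2)\Big|>C(\sqrt{ny}+y^2)\Big)\le2e^{-y}.\tag{F.2}$$

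If $\chi\in L^1(\mathbb R)$ has Fourier transform supported in $[-\vartheta,\vartheta]$, then Bernstein's derivative inequality gives
$$\|\chi'\|_{L^1}\le\vartheta\|\chi\|_{L^1}.\tag{F.3}$$

Let $W_1$ be a normalized sum of $n$ centered standard exponentials. Cramér's theorem (Petrov, 1975, Chapter VIII) gives, uniformly for $0\le y\le n^{1/6}$,
$$\frac{\mathbb P(\pm W_1>y)}{1-\Phi(y)}=\exp\Big(\pm\frac{y^3}{3\sqrt n}\Big)\Big(1+O\Big(\frac{1+y}{\sqrt n}\Big)\Big).\tag{F.4}$$

Finally, let $Y$ be the maximum of $J$ jointly Gaussian standard normal variables with pairwise correlations at most $1-\epsilon_0$. Sudakov's inequality gives $\mathbb EY\ge c\sqrt{\epsilon_0\log J}$, and Gaussian concentration gives $\mathbb P(Y\le\mathbb EY-u)\le e^{-u^2/2}$ for $u\ge0$.
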